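\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{thmnn}{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}[prop]{Example}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}
\title[Integral packings and the Barnes--Wall lattice]{Towards the optimality of the Barnes--Wall lattice: integral packings and lattices of minimum four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Barnes--Wall lattice gives a densest packing of unit balls in $\R^{16}$ among all packings whose centres lie in an integral lattice, and among all packings whose squared distances avoid the intervals $(6,8),(10,12),\dots$ We also determine the least determinant of an integral lattice of minimum at least $4$ in every rank from $16$ to $24$.
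\end{abstract}

\maketitle

\section*{Introduction}
The densest known packing of unit balls in $\R^{16}$ is given by the Barnes--Wall lattice $BW_{16}$, which has $1/16$ points per unit volume and is conjectured to be optimal. In dimensions $8$ and $24$ the packing problem was solved by Viazovska \cite{via} and by Cohn, Kumar, Miller, Radchenko and Viazovska \cite{ckmrv}, who found sharp auxiliary functions for the bound of Cohn and Elkies \cite{ce}. In dimension $16$ that bound stays far above $1/16$, as Cohn and Triantafillou \cite{ct} showed.

Sharp bounds can reappear for restricted classes of packings. Gon\c{c}alves and Vedana \cite{gv} introduced packings with forbidden distances and solved such a problem in dimension $48$; their optimal lattices are all unimodular. For $BW_{16}$, Boyvalenkov, Cherkashin and Dragnev \cite{bcd} proved an analogous result about the minimal vectors, and Salmon \cite{sal} gave a sharp bound for packings fibered over $\sqrt2E_8$. Our first result is the following.

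\begin{thmnn}
Let $X\subset\R^{16}$ be the set of centres of a packing of unit balls, periodic or not. Suppose that $X$ lies in an integral lattice, or that its squared distances lie in $[4,6]\cup[8,10]\cup[12,14]\cup\cdots$. Then $X$ has density at most $1/16$.
\end{thmnn}

See Theorem \ref{thm:packing}. For lattices, this leads to the problem of finding the least determinant of an integral lattice of given rank and minimum at least $4$. Plesken and Pohst \cite{pp1,pp2} constructed integral lattices of prescribed minimum by lamination, and the smallest known determinants are listed by Conway and Sloane \cite[Table 6.4]{con}. From rank $16$ to rank $24$ they are the determinants $d_n$ of the laminated lattices:
\[
\begin{array}{c|ccccccccc}
n&16&17&18&19&20&21&22&23&24\\ \hline
d_n&256&256&192&128&64&32&12&4&1
\end{array}
\]
We prove that these values cannot be improved.

\begin{thmnn}
Let $L$ be an integral lattice of minimum at least $4$ and rank $n$, with $16\leq n\leq24$. Then $\det L\geq d_n$. For $n=16$, equality holds only for $BW_{16}$.
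\end{thmnn}

See Theorems \ref{thm:sixteen} and \ref{thm:det}. The optimal bounds for \emph{even} lattices of rank at most $23$ were obtained recently in \cite{dlb}, where it is pointed out that the result does not cover general integral lattices. What we add is therefore the odd case, and we use \cite{dlb} in ranks $17$ to $23$. Our results in dimension $16$ are independent of it. Up to rank $9$ the problem is settled by the Hermite constants \cite{con,dvw}. We do not treat odd lattices of ranks $10$ to $15$, and we do not prove that $BW_{16}$ is optimal among all packings.

The main tool is a family of auxiliary functions depending on a real parameter. If only distances in an arithmetic progression matter, the auxiliary function needs only simple zeros there, and this leaves room for the double zeros required of its Fourier transform. We use the contour integrals of \cite{via}, with a Legendre function of the modular function $\lambda$ as integrand. For integer parameters the integrand is built from $\log\lambda$, which also occurs in \cite{ckmrv2}. No step needs a computer.

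Section \ref{sec:special} recalls the special functions involved and Section \ref{sec:lattice} the lattice theory. The auxiliary functions are built in Section \ref{sec:aux} and applied to dimension $16$ in Section \ref{sec:bw}. Section \ref{sec:det} reaches the higher ranks by means of embeddings into unimodular lattices. The known facts that we need about those lattices are listed in the appendix.

\section*{Notations}
Lattices are positive definite. The norm of a vector $x$ is $x^2=(x,x)$, a root is a vector of norm $2$, and $\min L$ is the least nonzero norm in $L$. An integral lattice is even if all its norms are even, and odd otherwise. We write $L^\vee$ for the dual lattice, $\det L$ for the Gram determinant, $L(m)$ for $L$ with its form multiplied by $m$, and $\langle m\rangle$ for $\Z(m)$. The density of a discrete set $X$ is $\limsup|X\cap B_R|/\mathrm{vol}(B_R)$, where $B_R$ is the ball of radius $R\to\infty$. The Fourier transform has kernel $e^{-2\pi i(x,\xi)}$. If $f$ is radial, $f[r]$ is its value on the vectors of norm $r$.

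\section{Theta and Legendre functions}\label{sec:special}
Let $\HH$ be the upper half plane and put $q^s=e^{\pi isz}$ for $z\in\HH$. We use the nowhere vanishing functions
\[
\theta_2=\sum_{m\in\Z}q^{(m+1/2)^2},\quad \theta_3=\sum_{m\in\Z}q^{m^2},\quad \theta_4=\sum_{m\in\Z}(-1)^mq^{m^2},\quad \eta^{12}=q\prod_{m\geq1}(1-q^{2m})^{12}.
\]
They satisfy $\theta_3^4=\theta_2^4+\theta_4^4$. Up to the factor $(z/i)^{1/2}$, the substitution $z\mapsto-1/z$ fixes $\eta$ and $\theta_3$ and exchanges $\theta_2$ with $\theta_4$. The function $\lambda=\theta_2^4/\theta_3^4$ omits $0$ and $1$, and
\[
\lambda=16q\prod_{m\geq1}\Big(\frac{1+q^{2m}}{1+q^{2m-1}}\Big)^8,\quad
\theta_4=\prod_{m\geq1}(1-q^{2m})(1-q^{2m-1})^2,\quad
\frac{d\lambda}{\lambda}=\theta_4^4\,\frac{dq}{q}.
\]
On the imaginary axis $\lambda$ increases from $0$ to $1$ with $q$, and the products give
\begin{equation}\label{eq:ineq}
0<\eta^{12}\leq q,\qquad 0<\theta_4\leq1,\qquad \lambda\geq16q\,\theta_4^4.
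\end{equation}
Put $c=(1+\lambda)/(1-\lambda)$. This function omits $\pm1$, and
\begin{equation}\label{eq:c}
c(z)=1+32q+O(q^2),\qquad c(-1/z)=\frac{\theta_3^4+\theta_4^4}{\theta_2^4}=\frac{1+20q^2+\cdots}{8q},
\end{equation}
where the last numerator is a series in $q^2$.

For $a>0$ let $P_a$ and $Q_a$ be the Legendre functions \cite[Chapter III]{htf}. They solve $((c^2-1)Q')'=a(a+1)Q$. Near $c=1$, the functions
\begin{equation}\label{eq:one}
P_a(c)=1+\tfrac12a(a+1)(c-1)+\cdots\qquad\text{and}\qquad Q_a(c)+\tfrac12P_a(c)\log(c-1)
\end{equation}
are holomorphic. Near infinity, $Q_a$ is $c^{-a-1}$ times a series in $c^{-2}$, and $P_a=O(|c|^a)$. For $1/2<a\leq1$ we have more precisely
\begin{equation}\label{eq:infty}
P_a(c)=\frac{\Gamma(a+\frac12)}{\sqrt\pi\,\Gamma(a+1)}\,(2c)^a\Big(1+\frac{a(1-a)}{2(2a-1)c^2}\Big)+O(|c|^{-a-1}).
\end{equation}
For $y>0$ there is the integral representation
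\[
Q_a(1+2y)=\frac12\int_0^1\Big(\frac{t(1-t)}{y+t}\Big)^a\frac{dt}{y+t}.
\]
It shows that $Q_a(1+2y)$ is positive and strictly decreasing in $a$. Two beta integrals give, for $0<\mathrm{Re}\,s<a+1$,
\begin{equation}\label{eq:mellin}
M_a(s):=\int_0^\infty Q_a(1+2y)\,y^{s-1}dy=\frac{\Gamma(s)^2\,\Gamma(a+1-s)}{2\,\Gamma(a+1+s)}.
\end{equation}
Finally, put $u_a(x)=Q_a(\coth x)$ for $x>0$. Then $u_a$ and $u_a'$ vanish at $0$, we have $u_a=O(x)$ at infinity, and the differential equation becomes
\begin{equation}\label{eq:ode}
u_a''=a(a+1)\,u_a/\sinh^2x.
\end{equation}

\section{Lattice theory}\label{sec:lattice}
\subsection{Sections and shadows}
A section of $L$ is a primitive sublattice $E$. We identify $L/E$ with the orthogonal projection of $L$ to $E^\perp$. It has determinant $\det L/\det E$ and its dual is $L^\vee\cap E^\perp$. Hence, for every sublattice $Y\subset L^\vee$,
\begin{equation}\label{eq:section}
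\det(L\cap Y^\perp)\leq\det L\cdot\det Y,
\end{equation}
with equality if $Y$ is primitive. If $L$ is integral, $x\mapsto x^2\bmod2$ is a homomorphism. When $E$ is even, it descends to $L/E$, and we call a vector of $L/E$ even or odd according to the norms of its lifts.

\begin{defn}
Let $L$ be integral. A vector $w\in L^\vee$ is characteristic if $(w,x)\equiv x^2\bmod2$ for all $x\in L$. The shadow $S$ of $L$ is the set of halves of characteristic vectors \cite{shadow}.
\end{defn}

The shadow is a coset of $L^\vee$, and it contains $0$ only if $L$ is even. Let $f,f'$ be radial Schwartz functions with Fourier transforms $g,g'$. Poisson summation, with and without the sign $(-1)^{x^2}$, gives
\begin{equation}\label{eq:poisson}
2\sqrt{\det L}\,\Big(\sum_{x^2\text{ even}}f(x)+\sum_{x^2\text{ odd}}f'(x)\Big)=\sum_{\xi\in L^\vee}(g+g')(\xi)+\sum_{\xi\in S}(g-g')(\xi),
\end{equation}
where $x$ runs over $L$.

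The following is the part of \cite{dlb} that we use.

\begin{thm}[{\cite[Theorem 1.1(a)]{dlb}}]\label{thm:even}
An even lattice without roots of rank $n$, with $17\leq n\leq23$, has determinant at least $d_n$.
\end{thm}

\subsection{Embeddings}
Let $B$ and $V$ be positive definite quadratic spaces over $\Q$. By the Hasse--Minkowski theorem, $B$ embeds in $V$ if it does so over every $\Q_p$. In codimension at least $3$ there is no local obstruction. In codimension $2$ we have the following \cite[63:21 and \S92]{om}.

\begin{lem}\label{lem:local}
Let $\dim V=\dim B+2$. Then $B$ embeds in $V$ over $\Q_p$ if $-\det B\det V$ is not a square in $\Q_p$. It also embeds if $p$ is odd and both spaces contain a unimodular $\Z_p$-lattice of full rank.
\end{lem}

We endow $\Q^m$ with the sum of squares. Its maximal integral lattices are unimodular, which gives the next lemma \cite{ldl}.

\begin{lem}\label{lem:embed}
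Let $L$ be an integral lattice such that $L\otimes\Q$ embeds in $\Q^m$. Then $L$ is contained in a unimodular lattice of rank $m$, not necessarily primitively. This always applies for $m\geq\mathrm{rk}\,L+3$.
\end{lem}

\section{From Legendre functions to auxiliary functions}\label{sec:aux}
In this section $n=16+k$ with $k\in\{0,1\}$, and $a>k/4$ is real. We put
\[
\delta=a-k/4,\qquad \nu=a+1+k/4.
\]
Since $c$ omits $\pm1$, the functions
\[
\psi=\frac{Q_a(c)}{\eta^{12}\theta_4^k},\qquad \varphi=\frac{P_a(c)}{\eta^{12}\theta_4^k}
\]
continue holomorphically from the imaginary axis to $\HH$. By \eqref{eq:c} and \eqref{eq:one}, $\varphi$ has period $2$ and
\begin{equation}\label{eq:shift}
\psi(z\pm2)=\psi(z)\mp\pi i\varphi(z),\qquad \varphi=q^{-1}+16a(a+1)+2k+O(q).
\end{equation}
For a function $h$ on $\HH$ put $h^*(z)=(z/i)^{n/2-2}h(-1/z)$. Then
\begin{equation}\label{eq:star}
\psi^*(z)=\frac{Q_a(c(-1/z))}{\eta^{12}(z)\,\theta_2^k(z)},\qquad \varphi^*(z)=\frac{P_a(c(-1/z))}{\eta^{12}(z)\,\theta_2^k(z)}.
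\end{equation}
Thus $\psi^*$ is $q^\delta$ times a power series in $q^2$, and $\varphi^*=O(|q|^{-\nu})$ as $z\to i\infty$ in a vertical strip. In particular
\begin{equation}\label{eq:quasi}
\psi^*(z+1)=e^{\pi i\delta}\psi^*(z).
\end{equation}

\begin{defn}
Let $g_a$ be the radial function on $\R^n$ given by
\[
g_a[s]=\frac{-1}{2\pi i}\Big(\int_2^p\psi(z-2)q^s\,dz+\int_{-2}^p\psi(z+2)q^s\,dz-2\int_0^p\psi(z)q^s\,dz\Big),
\]
where $p\in\HH$ and the paths leave the real axis along hyperbolic geodesics. Let $f_a$ be its Fourier transform.
\end{defn}

Since $\delta>0$, the factors in front of $q^s$ are $O(e^{-C/\mathrm{Im}\,z})$ at the real endpoints, for some $C>0$. So the choice of paths is immaterial, $g_a[s]$ is entire in $s$, and $g_a$ is a Schwartz function. By \eqref{eq:shift}, it does not depend on $p$.

\begin{lem}\label{lem:g}
We have $g_a[0]=16a(a+1)+2k$, $g_a[1]=1$, and $g_a[m]=0$ for all integers $m\geq2$. For $s>1$,
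\begin{equation}\label{eq:g}
g_a[s]=\frac2\pi\sin^2(\pi s)\int_0^\infty\psi(it)e^{-\pi st}dt.
\end{equation}
In particular $g_a$ and $f_a$ are real.
\begin{proof}
For an integer $m$, translating the first two integrals and using \eqref{eq:shift} gives
\[
g_a[m]=\frac{-1}{2\pi i}\int_{p-2}^p\big(\psi(z+2)-\psi(z)\big)q^m\,dz=\frac12\int_{p-2}^p\varphi\,q^m\,dz.
\]
This is the coefficient of $q^{-m}$ in $\varphi$. For $s>1$ we let $p\to i\infty$. The three integrals then add up to $(e^{2\pi is}+e^{-2\pi is}-2)\int_0^{i\infty}\psi q^s\,dz$.
\end{proof}
\end{lem}

\begin{prop}\label{prop:f}
The following hold.
\begin{enumerate}
\item $f_a[r]=0$ for $r=\nu+2,\nu+4,\nu+6,\dots$
\item If $n=16$, then $f_1[0]=2$. If $n=17$, then $0<f_{3/4}[0]<1.87$.
\item If $n=16$, then $f_1[r]\leq0$ for $r\in[4m,4m+2]$ and every integer $m\geq1$.
\end{enumerate}
\begin{proof}
(1) The Fourier transform of $e^{\pi izx^2}$ is $(z/i)^{-n/2}e^{-\pi i\xi^2/z}$. Put
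\[
\chi_\mp=\big(\psi(\,\cdot\mp2)\big)^*=\psi^*\pm\pi i\varphi^*.
\]
Transforming under the integral sign and substituting $z\mapsto-1/z$, we find, for any $p\in\HH$,
\[
f_a[r]=\frac1{2\pi i}\Big(\int_{-1/2}^p\chi_-q^r\,dz+\int_{1/2}^p\chi_+q^r\,dz+2\int_p^{i\infty}\psi^*q^r\,dz\Big).
\]
This is holomorphic for $\mathrm{Re}\,r>-\delta$.

Let $v\in\HH$ and $\omega=-1/(4v)$. Then
\[
\frac{-1}{v\mp\frac12}\mp2=\frac{-1}{\omega\pm\frac12},\qquad \frac{v\mp\frac12}{\omega\pm\frac12}=\pm2v.
\]
The arguments of $v\mp\frac12$ and $\omega\pm\frac12$ lie in $(0,\pi)$, so their difference is $\arg(v/i)\pm\pi/2$. Therefore
\begin{equation}\label{eq:chi}
\chi_\mp(v\mp\tfrac12)=(2v/i)^{n/2-2}\,e^{\pm\pi i(n/4-1)}\,\psi^*(\omega\pm\tfrac12).
\end{equation}
With \eqref{eq:quasi}, this gives $\chi_+(z+1)=-e^{-\pi i\nu}\chi_-(z)$. For $r>\nu$ we can let $p\to i\infty$, and we obtain
\begin{equation}\label{eq:f}
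f_a[r]=\frac{1-e^{\pi i(r-\nu)}}{2\pi i}\int_{-1/2}^{i\infty}\chi_-q^r\,dz.
\end{equation}
The first factor has the required zeros.

(2) In both cases $\nu=2$. By \eqref{eq:c}, \eqref{eq:infty} and \eqref{eq:star}, we have $\varphi^*=\beta_2q^{-2}+\beta_0+O(|q|^\delta)$, where
\[
\beta_2=\frac{\Gamma(a+\frac12)}{2^{2a+k}\sqrt\pi\,\Gamma(a+1)},\qquad
\frac{\beta_0}{\beta_2}=20a+\frac{32a(1-a)}{2a-1}+12-k.
\]
So $\chi_-=\pi i(\beta_2q^{-2}+\beta_0)+O(|q|^\delta)$. The integral in \eqref{eq:f} thus continues to $\mathrm{Re}\,r>-\delta$, with polar part $-\beta_0/r$ at $r=0$. Hence $f_a[0]=\beta_0/2$. For $(n,a)=(16,1)$ we have $\beta_2=1/8$ and $\beta_0/\beta_2=32$. For $(n,a)=(17,3/4)$ we have $\beta_0/\beta_2=38$ and
\[
f_{3/4}[0]=\frac{19\,\Gamma(5/4)}{2^{5/2}\sqrt\pi\,\Gamma(7/4)}<1.87,
\]
because $\Gamma(5/4)<0.9065$ and $\Gamma(7/4)>0.9190$.

(3) We have $Q_1(\coth x)=x\coth x-1$ and $c(-1/z)=\coth\ell$, where $\ell=\log(\theta_3^2/\theta_4^2)=8q+\cdots$. So $\psi^*=(\ell\coth\ell-1)/\eta^{12}$. On the line $\mathrm{Re}\,z=1/2$ we have $q\in i\R_{>0}$. There $\theta_4=\overline{\theta_3}$ and $\eta^{12}=i|\eta|^{12}$, and $\ell=i\alpha$ with $\alpha$ real. Since $\theta_3^4\neq\theta_4^4$, the function $\alpha$ omits $\pi\Z$. It is small and positive near infinity, so $0<\alpha<\pi$ on the whole line. Now \eqref{eq:chi} and \eqref{eq:f} give, for $r>2$,
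\[
f_1[r]=-\frac{64}{\pi}\sin\Big(\frac{\pi r}2\Big)\int_0^\infty t^6\,\frac{1-\alpha\cot\alpha}{|\eta|^{12}}\,e^{-\pi rt}dt,
\]
with $\alpha$ and $\eta$ evaluated at $\frac12+\frac i{4t}$. The integrand is positive.
\end{proof}
\end{prop}

\begin{prop}\label{prop:pos}
Let $a,b>k/4$ and $\kappa\in\R$. Put $W=u_a+\kappa u_b$ and $g=g_a+\kappa g_b$.
\begin{enumerate}
\item If $W$ is convex, then $g\geq0$. If moreover $W\neq0$, then $g[s]>0$ for every $s>0$ which is not an integer.
\item The function $W$ is convex if $\kappa\geq0$, and also if $b\geq a$ and $\kappa=-\frac{a(a+1)}{b(b+1)}$.
\item If $a=3/4$, $b=7/4$ and $\kappa=-16/25$, then $g[s]\geq0$ for $s\geq2/3$.
\end{enumerate}
\begin{proof}
Item (2) follows from \eqref{eq:ode}, since $u_a\geq u_b>0$ for $b\geq a$.

In (1) we have $W\geq0$ because $W(0)=W'(0)=0$, and in (3) because $u_a>u_b$. So \eqref{eq:g} and continuity settle the range $s\geq1$. For the remaining range, regard $W$ as a function of $\lambda=e^{-2x}$. For $s>1$ put
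\[
I(s)=\int_0^1W\,\frac{q^s}{\eta^{12}\theta_4^{k+4}}\,\frac{d\lambda}\lambda,\qquad J(s)=\int_0^1W\,\lambda^{s-1}\frac{d\lambda}\lambda.
\]
Then \eqref{eq:g} reads $g[s]=2\pi^{-2}\sin^2(\pi s)I(s)$, which continues $I$ meromorphically. The leading terms at $\lambda=0$ cancel in $I(s)-16^{1-s}J(s)$. This difference is therefore given by a convergent integral, and is holomorphic, on all of $\mathrm{Re}\,s>0$. For $0<s<1$, the inequalities \eqref{eq:ineq} give
\[
\frac{q^s}{\eta^{12}\theta_4^{k+4}}\geq(q\theta_4^4)^{s-1}\geq(\lambda/16)^{s-1}.
\]
Hence the continuations satisfy $I(s)\geq16^{1-s}J(s)$ on $(0,1)$, and it suffices to prove that $J(s)>0$.

(1) Integrating twice by parts, we find
\[
J(s)=\frac1{2(s-1)^2}\int_0^\infty W''(x)\,e^{2(1-s)x}dx.
\]
By \eqref{eq:ode} this integral converges for $\mathrm{Re}\,s>0$. For real $s$ it is positive unless $W=0$.

(3) Substitute $\lambda=y/(1+y)$, so that $\coth x=1+2y$. With $M=M_a+\kappa M_b$ we get
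\[
J(s)=M(s-1)-\int_0^\infty W\,y^{s-2}\big(1-(1+y)^{-s}\big)dy.
\]
This holds for $1<\mathrm{Re}\,s<2$, and by continuation for $0<\mathrm{Re}\,s<2$. Let $s=1-\epsilon$ with $0<\epsilon\leq1/3$. Since $0\leq W\leq u_a$ and $1-(1+y)^{-s}\leq sy$, the last integral is at most $sM_a(s)$. By \eqref{eq:mellin},
\[
\frac{M_{a+1}(-\epsilon)}{M_a(-\epsilon)}=\frac{a+1+\epsilon}{a+1-\epsilon},\qquad
\frac{M_a(1-\epsilon)}{M_a(-\epsilon)}=\frac{\epsilon^2}{(a+\epsilon)(a+1-\epsilon)},
\]
and $M_a(-\epsilon)>0$. Therefore
\[
\frac{(\frac74-\epsilon)J(s)}{M_a(-\epsilon)}\geq\frac{63}{100}-\frac{41}{25}\epsilon-\epsilon(1-\epsilon)\frac{\epsilon}{\frac34+\epsilon}\geq\frac1{12}-\frac29\cdot\frac4{13}>0.\qedhere
\]
\end{proof}
\end{prop}

\section{From auxiliary functions to the Barnes--Wall lattice}\label{sec:bw}
Here $n=16$, so that $f_a$ vanishes at the norms $a+3,a+5,\dots$

\begin{thm}\label{thm:packing}
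Let $X=X_0\sqcup X_1\subset\R^{16}$ and let $t\geq4$ be real. Suppose that distinct points $x,y\in X$ satisfy the following:
\begin{itemize}
\item $(x-y)^2\in\bigcup_{m\geq1}[4m,4m+2]$ if they lie in the same part.
\item $(x-y)^2\in\{t,t+2,t+4,\dots\}$ if they lie in different parts.
\end{itemize}
Then $X$ has density at most $1/16$. This applies in particular to every subset of an integral lattice whose points are at distance at least $2$.
\begin{proof}
Let $b=t-3$ and $\kappa=2/(b(b+1))$. By Proposition \ref{prop:pos}, the functions $h_\pm=(g_1\pm\kappa g_b)/2$ are nonnegative. By Lemma \ref{lem:g}, $h_+(0)=32$.

Let $A=X\cap B_R$ and $\sigma_j(\xi)=\sum_{x\in A\cap X_j}e^{-2\pi i(x,\xi)}$. For $x,y\in A$, let $F(x,y)$ be $f_1(x-y)$ if the two points lie in the same part, and $\kappa f_b(x-y)$ otherwise. By Proposition \ref{prop:f}, $F$ equals $2$ on the diagonal and is nonpositive elsewhere. Hence
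\[
2|A|\geq\sum_{x,y\in A}F(x,y)=\int h_+|\sigma_0+\sigma_1|^2+\int h_-|\sigma_0-\sigma_1|^2\geq\int h_+|\sigma_0+\sigma_1|^2.
\]
To avoid any periodicity assumption, we compare $A$ with a slightly larger ball, as in \cite{cz}. Let $\Omega=B_{R+\sqrt R}$ and let $H$ be the Fourier transform of $h_+$, so that $\int H=32$. The Cauchy--Schwarz inequality for the weight $h_+$ gives
\[
\Big(\sum_{x\in A}\int_\Omega H(x-y)\,dy\Big)^2\leq2|A|\int_\Omega\int_\Omega H(x-y)\,dx\,dy.
\]
As $R\to\infty$, each summand on the left is $32+o(1)$, uniformly in $x$. The double integral is $(32+o(1))\mathrm{vol}(B_R)$. Thus $|A|\leq(1/16+o(1))\mathrm{vol}(B_R)$.

For a subset of an integral lattice, separate the points by the parity of their norm and take $t=5$.
\end{proof}
\end{thm}

\begin{ex}
The bound is attained by $BW_{16}$, and also by nonlattice packings. Let $E\subset E_8$ be a sublattice isometric to $E_8(2)$, so of index $16$, and let $\rho$ be any permutation of the set $E_8/E$. The pairs $(x,y)\in E_8\oplus E_8$ with $y+E=\rho(x+E)$ form a set of density $1/16$ whose squared distances are even and at least $4$.
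\end{ex}

Among integral lattices, however, the optimum is unique.

\begin{thm}\label{thm:sixteen}
Let $L$ be an integral lattice of rank $16$ with $\min L\geq4$. Then $\det L\geq256$, with equality if and only if $L\cong BW_{16}$.
\begin{proof}
Apply \eqref{eq:poisson} to the pair $(f_1,f_2/3)$:
\[
4\sqrt{\det L}=\sum_{L^\vee}(g_1+g_2/3)+\sum_S(g_1-g_2/3).
\]
By Lemma \ref{lem:g} and Proposition \ref{prop:pos}, all terms are nonnegative and $0\in L^\vee$ contributes $64$. This proves the inequality. If equality holds, the same two results show that every nonzero vector of $L^\vee\cup S$ has integral norm at least $2$. If $L$ were odd, then $0\notin S$, and \eqref{eq:poisson} for the pair $(0,f_2)$ would read $0=g_2[0]=96$. So $L$ is even.

As the norms in $L^\vee$ are integers, $2L^\vee\subset L$. The discriminant group of $L$ is thus $(\Z/2\Z)^8$, with an integer valued form of signature $0$ modulo $8$. By \cite[Section 3.6]{nik}, this is the discriminant form of $E_8(2)$, which equals its own opposite. So we can glue $L$ and $E_8(2)$ to an even unimodular lattice $N$ of rank $24$, in which both are primitive.

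A root of $N$ cannot lie in $E_8(2)$. Its projection to $L^\vee$ is then nonzero, hence of norm at least $2$, which would put the root in $L$. So $N$ has no roots and is the Leech lattice. Since the glue has exponent $2$, the involution acting as $-1$ on $L$ and as $1$ on $E_8(2)$ preserves $N$. The only lattice of rank $16$ which occurs as the $(-1)$-eigenlattice of an involution of the Leech lattice is $BW_{16}$; see \cite[Section 4.10]{con} and the list in the appendix of \cite{mon}.
\end{proof}
\end{thm}

\section{Least determinants in higher rank}\label{sec:det}
The first lemma flattens two adjacent layers of a lattice into one, in the manner of the antipode construction \cite{anti}. The resulting squared distances need not be integers, which is why we allowed a real parameter in Section \ref{sec:aux}.

\begin{lem}\label{lem:layers}
Let $L$ be an integral lattice with $\min L\geq4$, and let $E$ be an even section such that $L/E$ contains an odd vector of norm at most $1$. If $E$ has rank $16$, then $\det E\geq1024$. If $E$ has rank $17$, then $\det E>550$.
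\begin{proof}
Let $\tau\leq1$ be the norm of the odd vector. Lift it to $x\in L$ and let $v$ be the projection of $x$ to $E\otimes\R$. The norms in $x+E$ are odd and at least $5$, so the norms in $v+E$ lie in $\{5-\tau,7-\tau,\dots\}$.

We work in dimension $\mathrm{rk}\,E=16+k$, with
\[
a=1-k/4,\qquad b=a+1-\tau,\qquad \kappa=\frac{a(a+1)}{b(b+1)}.
\]
By Proposition \ref{prop:f}, $f_a$ vanishes on $E\setminus\{0\}$ and $f_b$ vanishes on $v+E$. By Proposition \ref{prop:pos}, $g_a\pm\kappa g_b\geq0$. Poisson summation gives
\[
\sqrt{\det E}\,f_a[0]=\sum_{\xi\in E^\vee}\big(g_a(\xi)+\kappa g_b(\xi)\cos2\pi(\xi,v)\big)\geq g_a[0]+\kappa g_b[0].
\]
The right hand side is at least $32a(a+1)+2k$. So $\sqrt{\det E}\geq64/2$ for $k=0$, and $\sqrt{\det E}>44/1.87$ for $k=1$.
\end{proof}
\end{lem}

\begin{prop}\label{prop:seventeen}
Let $F$ be an odd lattice of rank $17$ with $\min F\geq4$ and $\det F\leq384$. Then $F$ has an even section $E$ of rank $16$ with $\det E<\det F$. In particular $\det F>256$.
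\begin{proof}
Let $w$ be a shortest characteristic vector. As $F$ is odd, $w$ is an odd multiple of a primitive vector of $F^\vee$. That vector is again characteristic, so $w$ is primitive. The section $E=F\cap w^\perp$ is even, of determinant $w^2\det F$, and $F/E$ is generated by an odd vector of norm $1/w^2$. We must prove that $w^2<1$.

Suppose that $w^2\geq1$. By Lemma \ref{lem:layers} we have $w^2\geq1024/384$, so all vectors in the shadow of $F$ have norm at least $2/3$. In dimension $17$, the function $f_{3/4}$ vanishes at the norms $4,6,\dots$ and $f_{7/4}$ at the norms $5,7,\dots$ Apply \eqref{eq:poisson} to the pair $(f_{3/4},\frac{16}{25}f_{7/4})$. By Proposition \ref{prop:pos}, every term on the right is nonnegative. Keeping only the origin, we get
\[
2\sqrt{\det F}\,f_{3/4}[0]\geq23+\tfrac{16}{25}\cdot79=73.56.
\]
So $\sqrt{\det F}>73.56/3.74>19.6$ and $\det F>384$, a contradiction. The last assertion follows from Theorem \ref{thm:sixteen} applied to $E$.
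\end{proof}
\end{prop}

\begin{thm}\label{thm:det}
Let $L$ be an integral lattice of rank $n$ with $\min L\geq4$ and $16\leq n\leq24$. Then $\det L\geq d_n$, and the laminated lattice attains this bound.
\begin{proof}
The laminated lattice of rank $n$ is even, of minimum $4$ and determinant $d_n$ \cite[Chapter 6]{con}. Let $L$ be a counterexample of least rank $n$, and put $d=\det L<d_n$. Then $n\neq24$, and $n\neq16$ by Theorem \ref{thm:sixteen}. By Theorem \ref{thm:even} the lattice $L$ is odd, so $n\neq17$ by Proposition \ref{prop:seventeen}. Minimality and \eqref{eq:section} give
\begin{equation}\label{eq:gap}
\min L^\vee\geq d_{n-1}/d.
\end{equation}
Thus $\min L^\vee$ is larger than $4/3$ for $n=18$, than $3/2$ for $n=19$, and than $2$ for $20\leq n\leq23$.

Whenever $L$ lies in a unimodular lattice, we write the latter as $\Z^j\oplus U$, where $U$ has no vectors of norm $1$. The projection $x_L$ of any of its vectors $x$ to $L\otimes\R$ lies in $L^\vee$. By \eqref{eq:gap}, vectors of norm $1$ project to zero, so $L\subset U$. We let $K$ be the orthogonal complement of $L$ in $U$.

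\medskip
\emph{Step 1: if $n=18$ or $19$, then $L$ has a section $F$ of rank $17$ with $\det F<384$.}

Embed $L$ in a unimodular lattice of rank $n+3$, by Lemma \ref{lem:embed}. By Proposition \ref{prop:roots}(1), the roots of $U$ span a space of dimension at least $5$, while $\mathrm{rk}\,K\leq3$. So two roots have independent projections to $L^\vee$. By \eqref{eq:section}, we obtain $F$ with $\det F\leq2d$ if $n=18$, and with $\det F\leq4d$ if $n=19$. This leaves the case $n=19$, $96\leq d\leq127$.

Let $V$ be the orthogonal complement of $L\otimes\Q$ in $\Q^{23}$. It has dimension $4$ and determinant $d$. By Witt cancellation, it contains a unimodular $\Z_p$-lattice of full rank for every $p\nmid2d$. By Lemma \ref{lem:local}, $V$ contains $\Z^2$ unless $-d$ is a square in $\Q_p$ for some $p\mid2d$, that is, unless
\[
d\in\{99,100,103,111,112,119,124,126,127\}.
\]
For each of these values, $-3d$ is a nonsquare in $\Q_p$ for all $p\mid6d$, so $V$ contains $A_2$. Hence $L\oplus\Z^2$ or $L\oplus A_2$ lies in a unimodular lattice $\Z^j\oplus U$ of rank $23$. Either $j\geq2$ or $U$ contains $A_2$.

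By Proposition \ref{prop:roots}(2), some sublattice $A_2$ of $U$ is not contained in $K$, which has rank at most $4$. Let $r_1+r_2+r_3=0$ be three of its roots. If their projections to $L^\vee$ spanned a line, their norms would add up to at most $3$. At least two projections are nonzero, so one of these would have norm at most $3/2$, against \eqref{eq:gap}. Thus the projections generate a lattice of rank $2$ and determinant at most $3$. It gives $F$ with $\det F\leq3d<384$.

\medskip
\emph{Step 2: $n\neq18,19$.}

We claim that an even section $E$ of $L$, of rank $16$ or $17$ and corank at most $2$, has $\det E>550$. Indeed, let $y_i$ be a reduced basis of $(L/E)^\vee\subset L^\vee$. The vectors of the dual basis have norms at most $4/(3y_i^2)<1$. One of them is odd because $L$ is odd, so Lemma \ref{lem:layers} applies.

The section $F$ of Step 1 is therefore odd. By Proposition \ref{prop:seventeen} and Theorem \ref{thm:sixteen}, it has an even section $E$ of rank $16$ with $256\leq\det E<384$. For $n=18$ this contradicts the claim.

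For $n=19$, the lattice $L/E$ has rank $3$ and determinant less than $1/2$. The Hermite constant in rank $3$ is $2^{1/3}$, so a shortest vector $v$ of $L/E$ has $v^2<1$. By Lemma \ref{lem:layers}, $v$ is even. The preimage of $\Z v$ is then an even section of rank $17$ and determinant $v^2\det E<384$, again against the claim.

\medskip
\emph{Step 3: reduction to $n=22$, $d=11$ and to $n=21$, $22\leq d\leq31$.}

Now $n\geq20$ and $\min L^\vee>2$, so all roots of $U$ lie in $K$. If $U$ has rank at most $24$, then $\mathrm{rk}\,K\leq4$. By Proposition \ref{prop:roots}(1), $U$ then has no roots and has rank at least $23$. This has two consequences:
\begin{enumerate}
\item[(i)] $L\oplus\langle2\rangle$ lies in no unimodular lattice of rank $24$.
\item[(ii)] A unimodular lattice of rank $23$ containing $L$ is the shorter Leech lattice $O_{23}$.
\end{enumerate}
By (i) and Lemma \ref{lem:embed}, we have $n\neq20$.

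Embed $L$ in a unimodular lattice of rank $n+3$. A characteristic vector of $U$ of norm at most $2$ would be orthogonal to $L$, which is impossible as $L$ is odd. Since $\mathrm{rk}\,K\leq3$, the lattice $U$ has at most $12$ roots. By Proposition \ref{prop:three}, it has more than $3000$ vectors of norm $3$. At most $14$ of them lie in $K$: as $K$ has no vectors of norm $1$, each nonzero class of $K/2K$ contains at most one opposite pair. So $\min L^\vee\leq3$, and \eqref{eq:gap} gives $d_{n-1}/3\leq d<d_n$. Only the stated cases remain.

\medskip
\emph{Step 4: $n\neq22$.}

There are two nondegenerate bilinear forms on $\Z/11\Z$ up to isometry. They are the discriminant forms of $\langle11\rangle$ and of $\left(\begin{smallmatrix}2&1\\1&6\end{smallmatrix}\right)$. So $L$ glues with one of these lattices to a unimodular lattice, and the second is excluded by (i). By (ii) we have $U=O_{23}$ and $K=\Z v$ with $v^2=11$. Proposition \ref{prop:shorter} gives a vector $x$ of norm $3$ with $|(x,v)|\geq2$. Then $0<x_L^2\leq3-4/11<32/11$, against \eqref{eq:gap}.

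\medskip
\emph{Step 5: $n\neq21$.}

Let $V$ be the orthogonal complement of $L\otimes\Q$ in $\Q^{24}$. We apply Lemma \ref{lem:local} to $B=\langle1\rangle$ and $B=\langle2\rangle$. For $22\leq d\leq31$, an obstruction can occur only at $p=2$ if $d\neq25$, and only at $p=5$ if $d=25$. Since $2$ is a square in neither $\Q_2$ nor $\Q_5$, the space $V$ represents $1$ or $2$. By (i) it represents $1$, so $L\subset O_{23}$ by (ii).

The binary lattice $K$ has minimum at least $3$, hence determinant at least $8$. The quotient $d/\det K$ is the square of the index of $L$ in its saturation, and it is less than $4$. So $\det K=d$. Let $v',v$ be a reduced basis of $K$ with $v'^2\leq v^2$. From $22\leq d\leq31$ we get $5\leq v^2\leq10$. Moreover $d\leq25$ if $v^2=5$, and $d\leq30$ if $v^2=10$.

If $K$ has vectors of norm $3$, they are $\pm v'$, and then $|(v',v)|\leq1$. So the vectors $x$ given by Proposition \ref{prop:shorter} lie outside $K$, and $0<x_L^2\leq3-(x,v)^2/v^2$. We find:
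\begin{itemize}
\item If $v^2=5$, then $x_L^2\leq11/5<64/25$.
\item If $6\leq v^2\leq9$, then $x_L^2\leq2<64/31$.
\item If $v^2=10$, then $x_L^2\leq21/10<64/30$.
\end{itemize}
Each case contradicts \eqref{eq:gap}.
\end{proof}
\end{thm}

\appendix
\section{Unimodular lattices of small rank}
Here $U$ is a nonzero unimodular lattice with no vectors of norm $1$. The first statement is read from the classification up to rank $24$ in \cite[Chapters 16 and 17]{con}.

\begin{prop}\label{prop:roots}
Let $U$ have rank $m\leq24$.
\begin{enumerate}
\item If $U$ has roots, they span a space of dimension at least $5$. If it has none and $m\leq23$, then $m=23$ and $U$ is the shorter Leech lattice $O_{23}$.
\item Suppose that $m\leq21$, or that $m\leq23$ and $U$ contains $A_2$. Then the sublattices of $U$ isometric to $A_2$ span a space of dimension at least $5$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:three}
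Let $U$ have rank $16\leq m\leq26$ and no characteristic vectors of norm at most $2$. Let $N_j$ be the number of its vectors of norm $j$. Then
\[
N_3=\tfrac43\,m(m^2-69m+1208)+2(m-24)N_2.
\]
\begin{proof}
The theta series of $U$ is $\sum_{0\leq j\leq m/8}a_j\theta_3^{m-8j}\Delta^j$, where $\Delta=\theta_2^4\theta_4^4/16=q-8q^2+28q^3+\cdots$. For $m\geq24$, the coefficient $a_3$ is proportional to the number of characteristic vectors of norm $m-24$ \cite{shadow}, so it vanishes. The terms up to $q^2$ give $a_0=1$, $a_1=-2m$ and $a_2=N_2-2m(23-m)$. The coefficient of $q^3$ is the stated expression.
\end{proof}
\end{prop}

\begin{prop}\label{prop:shorter}
Let $v\in O_{23}$ have norm $N\geq3$. Then $|(x,v)|\geq2$ for some $x\in O_{23}$ of norm $3$. If $N\geq6$, we can take $|(x,v)|\geq3$.
\begin{proof}
The $4600$ vectors $x$ of norm $3$ form a spherical $7$-design \cite{dgs}. The integers $t=(x,v)$ therefore satisfy $\sum t^2=600N$, $\sum t^4=216N^2$ and $\sum t^6=120N^3$. Hence
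\[
\sum t^2(t^2-1)=24N(9N-25),\qquad \sum t^2(t^2-1)(t^2-4)=120N(N-4)(N-5).
\]
The first sum is positive for $N\geq3$ and the second for $N\geq6$.
\end{proof}
\end{prop}

\end{document}
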